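\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A short proof of well-posedness for the Zakharov system]{A short proof of local well-posedness for the Zakharov system in dimension $d\leqslant 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sanwal's local well-posedness theorem for the Zakharov system in dimension $d\le3$, for large data and in its whole range of Sobolev exponents. The non-linear estimates follow from the Sobolev product law and one trilinear inequality, which we prove by Cauchy--Schwarz. The argument needs no angular decomposition or normal form, and it quotes no Strichartz or Loomis--Whitney estimate.
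\end{abstract}
\maketitle

\section{Introduction}
This note is about the Zakharov system
\begin{equation}\label{Z}
\begin{aligned}
i\partial_tu+\Delta u&=nu,\\
\partial_t^2n-\Delta n&=\Delta|u|^2
\end{aligned}
\end{equation}
on $\R\times\R^d$, with prescribed data
\begin{equation}\label{data}
(u,n,\partial_tn)|_{t=0}=(u_0,n_0,n_1)\in\mathcal H^{s,l}:=H^s\times H^l\times H^{l-1}.
\end{equation}
It originates in Zakharov's work \cite{Za} on Langmuir waves. The complex function $u$ is the envelope of the electric field in a plasma, and the real function $n$ is the fluctuation of the ion density.

\subsection{Known results}
Ozawa and Tsutsumi \cite{OT} solved the problem in $\mathcal H^{2,1}$, and Bourgain and Colliander \cite{BC} reached the energy space. For $d=2,3$, Ginibre, Tsutsumi and Velo \cite{GTV} covered the range $l\ge0$, $l\le s\le l+1$, $2s-l\ge1$. For $d=1$ they reached the point $(s,l)=(0,-\frac12)$. Bejenaru, Herr, Holmer and Tataru \cite{BHHT} obtained this point for $d=2$, and Bejenaru and Herr \cite{BH} treated $l>-\frac12$, $l\le s\le l+1$, $2s-l>\frac12$ for $d=3$. The last two papers combine angular decompositions with non-linear Loomis--Whitney inequalities, see \cite{BCW,BHT}.

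Candy, Herr and Nakanishi \cite{CHN} found the sharp range for $d\ge4$ by means of weights in the temporal frequency. Sanwal \cite{Sa} combined such weights with the estimates of \cite{BHHT,BH} and proved Theorem \ref{main} below. Chen and Wu \cite{CW} used normal forms and Strichartz estimates for $d=2,3$. They reach part of the line $s=l-1$, but they require $l\ge0$, $2s-l\ge1$, and $s-l\le\frac32$ for $d=2$ or $s-l\le\frac54$ for $d=3$.

In the negative direction, for $d=3$ there is no $C^2$ flow map outside the closure of the region \eqref{range}, see \cite[Section 9]{CHN}. Counterexamples for $d=1$ and $d=2$ are given in \cite{Ho} and \cite{BHHT}, and norm inflation is studied in \cite{Gr}.

Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Sanwal \cite{Sa}]\label{main}
Let $d\le3$ and
\begin{equation}\label{range}
l>-\frac12,\qquad \max\Big\{l-1,\frac l2+\frac14\Big\}<s<l+2.
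\end{equation}
Then \eqref{Z}--\eqref{data} is locally well-posed. More precisely, for every ball in $\mathcal H^{s,l}$ there is $T>0$ such that each datum in the ball has a solution $(u,n,\partial_tn)\in C([-T,T];\mathcal H^{s,l})$, and the map from data to solutions is Lipschitz. The solution belongs to the class \eqref{class} and is unique in that class.
\end{theorem}

\begin{remark}
\textbf{(i)} The only earlier proof for the whole region \eqref{range} that we know of is the one in \cite{Sa}. It quotes the trilinear and bilinear estimates of \cite{BHHT,BH} and then examines more than thirty interactions of frequencies and modulations. We replace all of this by three observations.
\begin{itemize}
\item After two applications of Cauchy--Schwarz, the resonant interaction is controlled by an explicit iterated integral (Section \ref{sec:tri}).
\item If frequencies are measured by $|\tau|^{1/2}+|\xi|$, both non-linearities are governed by one pointwise inequality between weights (Lemma \ref{weights}).
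\item The resulting estimates gain regularity. So the contraction argument is needed only near $(s,l)=(0,-\frac12)$, and finitely many applications of the Duhamel formula lead from there to any point of \eqref{range}.
\end{itemize}

\noindent\textbf{(ii)} Several ideas are borrowed. The double use of Cauchy--Schwarz in Lemma \ref{CS} is a weighted form of the argument of Koch and Steinerberger \cite{KS} for convolutions of surface measures. Our weights are parabolic variants of those in \cite{CHN,Sa}. The fixed-time bound for the non-linearity with a loss of two derivatives, used in Lemma \ref{energy}, also goes back to \cite{CHN}. Step 2 of Lemma \ref{block} reproves cases of the bilinear estimates in \cite{BHHT,BH}. Non-linear smoothing for \eqref{Z} in the strip $l<s<l+1$ is due to Compaan \cite{Co}. The only results that we use without proof are the standard ones in Section \ref{sec:standard}.

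\noindent\textbf{(iii)} The class \eqref{class} is a union of ordinary $X^{s,b}$ spaces and does not depend on $(s,l)$. The proof also shows that $T$ can be chosen in terms of the norm of the data in $\mathcal H^{a,a-1/2}$, for any fixed small $a>0$. As in \cite{Sa}, the boundary of \eqref{range} is not covered.
\end{remark}

\subsubsection{Outline}
Section \ref{sec:prelim} sets up the function spaces and the linear theory. The trilinear estimate is proved in Section \ref{sec:tri} and applied to the two non-linearities in Section \ref{sec:nonlin}. Section \ref{sec:proof} completes the proof of Theorem \ref{main}.

\section{Notation and preliminaries}\label{sec:prelim}
We write $\jb x=(1+|x|^2)^{1/2}$. A hat denotes the Fourier transform in space, and $\F$ the transform in all variables of a function of $t$ or of $(t,x)$. We fix $\chi\in C_0^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$ and put $\chi_T(t)=\chi(t/T)$. Implicit constants may depend on the exponents.

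\subsection{Reduced system}
Let $v=\jb\nabla^{-1/2}(n-i\jb\nabla^{-1}\partial_tn)$, so that $n=\jb\nabla^{1/2}\Re v$ and $\partial_tn=-\jb\nabla^{3/2}\Im v$. In terms of $U=(u,v)$ and $A=\operatorname{diag}(\Delta,\jb\nabla)$, the system \eqref{Z} is equivalent to
\begin{equation}\label{red}
(i\partial_t+A)U=B(U,U)+LU,
\end{equation}
where
\[
B(U,U')=\big(u\,\jb\nabla^{1/2}\Re v',\ \jb\nabla^{-3/2}\Delta(u\overline{u'})\big),\qquad LU=\big(0,\ \jb\nabla^{-1}\Re v\big).
\]
The subscripts $S$ and $W$ refer to the two components. Thus $A$ has the symbols $h_S(\xi)=-|\xi|^2$ and $h_W(\xi)=\jb\xi$. We put $\I F(t)=-i\int_0^te^{i(t-t')A}F(t')\,dt'$.

The data become $U_0\in H^s\times H^k$ with $k=l+\frac12$, and \eqref{range} becomes
\[
0<k<2s,\qquad|s-k|<\tfrac32.
\]
We call such pairs $(s,k)$ \emph{admissible} and attach to them the numbers
\begin{equation}\label{par}
\kappa=\min\Big\{k,\ 2s-k,\ \frac12-\frac{|s-k|}3\Big\}>0,\qquad \eps=\eps(s,k)=\frac\kappa{100},\qquad\gamma=\frac{\max\{s-k,0\}}3.
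\end{equation}
If $0<\theta\le1$, then $(\theta s,\theta k)$ is admissible too, and $\eps(\theta s,\theta k)\ge\theta\eps(s,k)$.

\subsection{Fourier multipliers}
We measure a frequency $\zeta=(\tau,\xi)$ by
\[
\rho(\zeta)=1+|\tau|^{1/2}+|\xi|.
\]
This function is even and subadditive, and
\begin{equation}\label{rho}
\rho^2\sim\jb\xi^2+|\tau-h(\xi)|\qquad\text{for }h=h_S,h_W.
\end{equation}
For admissible $(s,k)$ we define the pair of even weights $m=(m_S,m_W)$ by
\begin{equation}\label{m}
\begin{aligned}
&m_S=m_W=\rho^s\omega^{k-s},&&\quad\omega=1+\big||\tau|^{1/2}-|\xi|\big|,&&\quad\text{if }k\ge s,\\
&m_S=\rho^k(\rho\omega^2)^\gamma,\quad m_W=\rho^k\omega^{2\gamma},&&\quad\omega=1+|\tau|/\rho,&&\quad\text{if }k<s.
\end{aligned}
\end{equation}
They are chosen so that $m_S\sim\jb\xi^s$ on $\tau=h_S(\xi)$ and $m_W\sim\jb\xi^k$ on $\tau=h_W(\xi)$, although $m_S/m_W=\rho^\gamma$ with $\gamma<\frac12$. In both cases $1\le\omega\le\rho$, and hence
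\begin{equation}\label{msize}
1\le m_S,m_W\le\rho^{\max\{s,k\}}.
\end{equation}
The weights belonging to $(\theta s,\theta k)$ are $m^\theta=(m_S^\theta,m_W^\theta)$.

\subsection{Function spaces}
For a pair of weights $p=(p_S,p_W)$ and $b\in\R$, let
\[
\|U\|_{X(p,b)}=\|p_S\jb{\tau+|\xi|^2}^b\F u\|_{L^2}+\|p_W\jb{\tau-\jb\xi}^b\F v\|_{L^2}.
\]
If $p$ is a single weight, it is used for both components. The usual Bourgain spaces are $X^{a,b}=X(\jb\xi^a,b)$.

Let $E^r$ consist of those $w$ for which $\hat w(\cdot,\xi)$ is continuous for almost every $\xi$ and
\[
\|w\|_{E^r}=\big\|\jb\xi^r\sup_t|\hat w(t,\xi)|\big\|_{L^2_\xi}<\infty.
\]
By dominated convergence, $E^r\subset C(\R;H^r)$. For admissible $(s,k)$, solutions and non-linearities are measured by
\begin{align*}
\|U\|_{Z^{s,k}}&=\|U\|_{X(m,1/2)}+\|u\|_{E^s}+\|v\|_{E^k},\\
\|F\|_{N^{s,k}}&=\|F\|_{X(\rho^\eps m,-1/2)}+\|F_S\|_{E^{s-2}}+\|F_W\|_{E^{k-2}},
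\end{align*}
\emph{where the term $\|F_S\|_{E^{s-2}}$ is omitted if $s-k\le\frac12$.}

The contraction will take place in $Y^a=X(\rho^a,\frac12)$ with $a>0$ small. By \eqref{rho}, $Y^a=X^{a,1/2}\cap X^{0,(1+a)/2}$ and
\begin{equation}\label{emb}
X^{a,(1+a)/2}\subset Y^a\subset X^{a/2,1/2+a/4}\subset E^{a/2}\times E^{a/2},
\end{equation}
the last step being Cauchy--Schwarz in $\tau$. For an interval $K$, we denote by $Y^a(K)$ the space of restrictions to $K$ with the quotient norm. The uniqueness class in Theorem \ref{main} is
\begin{equation}\label{class}
(u,v)\in\bigcup_{a>0}Y^a([-T,T])=\bigcup_{a>0,\ b>1/2}X^{a,b}([-T,T]).
\end{equation}

\subsection{Properties of $X^{s,b}$ and Sobolev spaces}\label{sec:standard}
We quote two standard facts.

\noindent\textbf{(i)} (\cite[Section 2, Lemma 2.1]{GTV}) For $a\in\R$, $-\frac12<b'\le0\le b\le b'+1$ and $0<T\le1$,
\[
\|\chi e^{itA}U_0\|_{X^{a,b}}\lesssim\|U_0\|_{H^a\times H^a},\qquad\|\chi_T\I F\|_{X^{a,b}}\lesssim T^{1+b'-b}\|F\|_{X^{a,b'}}.
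\]
Apply this to the two norms which make up $Y^a$, with $b'=b-1+\delta$, and use \eqref{rho}. For $0<2\delta\le a\le\frac12$ we obtain
\begin{equation}\label{linY}
\|\chi e^{itA}U_0\|_{Y^a}\lesssim\|U_0\|_{H^a\times H^a},\qquad\|\chi_T\I F\|_{Y^a}\lesssim T^{\delta}\|F\|_{X(\rho^{a+2\delta},-1/2)}.
\end{equation}

\noindent\textbf{(ii)} (Sobolev product law, see \cite[Section 3]{Tao}) If $r_1+r_2>0$, $r\le\min\{r_1,r_2\}$ and $r<r_1+r_2-\frac d2$, then $\|fg\|_{H^r}\lesssim\|f\|_{H^{r_1}}\|g\|_{H^{r_2}}$. Since $|\widehat{ww'}(t,\cdot)|\lesssim(\sup_t|\hat w|)*(\sup_t|\hat w'|)$, the same conditions give
\begin{equation}\label{prod}
\|ww'\|_{E^r}\lesssim\|w\|_{E^{r_1}}\|w'\|_{E^{r_2}}.
\end{equation}

\subsection{Duhamel formula and energy inequality}
In the spaces $Z^{s,k}$ we shall not need a small factor.

\begin{lemma}\label{energy}
Let $(s,k)$ be admissible and $0<T\le\frac12$. Then
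\[
\|\chi e^{itA}U_0\|_{Z^{s,k}}\lesssim\|U_0\|_{H^s\times H^k},\qquad\|\chi_T\I F\|_{Z^{s,k}}\lesssim_T\|F\|_{N^{s,k}}.
\]
\end{lemma}

\begin{proof}
Fix one component and drop its subscript. Let $r=s$ for $S$ and $r=k$ for $W$. We argue for fixed $\xi$, with constants independent of $\xi$, and take the $L^2_\xi$ norm at the end. Put $\mu(\sigma)=m(h(\xi)+\sigma,\xi)$ and $\Lambda=\frac12\jb\xi^2$. Then
\begin{equation}\label{mu}
\mu(\sigma+\sigma')\lesssim\jb{\sigma'}^C\mu(\sigma),\qquad\mu(0)\sim\jb\xi^r,\qquad\mu(\sigma)\gtrsim\jb\xi^r\ \text{ for }|\sigma|\le\Lambda.
\end{equation}
The first property holds because shifting $\tau$ by $\sigma'$ changes $\rho$ and $\omega$ by at most a factor $O(\jb{\sigma'}^2)$. For the other two, note that $\rho\sim\jb\xi$ when $|\sigma|\le\Lambda$, and use \eqref{m} with $\omega\ge1$ and the following facts. If $k\ge s$, then $\omega=1$ for $\tau=h_S(\xi)$, and $\omega\sim\rho$ for $|\tau-h_W(\xi)|\le\Lambda$. If $k<s$, then $\omega\le2$ for $\tau=h_W(\xi)$, and $\omega\sim\rho$ for $|\tau-h_S(\xi)|\le\Lambda$.

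For a function $g$ of $t$ write $\|g\|_{(b)}=\|\mu(\sigma)\jb\sigma^b\F g(\sigma)\|_{L^2_\sigma}$. By \eqref{mu} and Young's inequality, multiplication by any $\psi\in C_0^\infty(\R)$ is bounded in these norms, and $\|\psi\|_{(b)}\lesssim_\psi\jb\xi^r$. This proves the first estimate.

For the second, let $b=\frac{1+\eps}2$ and
\[
f(t)=\chi(t)e^{-ith(\xi)}\hat F(t,\xi),\qquad g=\mathbf 1_{[0,4]}*f.
\]
We have $\|g\|_{(b)}\lesssim\|f\|_{(b-1)}$ because $|\F\mathbf 1_{[0,4]}(\sigma)|\lesssim\jb\sigma^{-1}$. By \eqref{rho}, the $L^2_\xi$ norm of $\|f\|_{(b-1)}$ is $O(\|F\|_{X(\rho^\eps m,-1/2)})$. In particular $g$ is continuous for almost every $\xi$. Also $g'=f-f(\cdot-4)$, which equals $f$ on $(-2,2)$. Hence the spatial Fourier transform of $\chi_T\I F$ is
\[
-ie^{ith(\xi)}\chi_T(t)\big(g(t)-g(0)\big).
\]
It therefore suffices to show
\begin{equation}\label{trace}
\jb\xi^r\sup|g|\lesssim\|g\|_{(b)}+\jb\xi^{r-2}\sup|f|,
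\end{equation}
and to show that the last term can be dropped for the component $S$ if $s-k\le\frac12$.

Define $g_0$ by $\F g_0(\sigma)=\chi(2\sigma/\Lambda)\F g(\sigma)$. Cauchy--Schwarz and \eqref{mu} give $\jb\xi^r\sup|g_0|\lesssim\|g\|_{(b)}$. As $g_0$ is a mollification of $g$ at scale $\Lambda^{-1}$, we also have $\sup|g-g_0|\lesssim\Lambda^{-1}\sup|g'|\lesssim\jb\xi^{-2}\sup|f|$. This proves \eqref{trace}.

Finally consider the component $S$ with $s-k\le\frac12$. By Cauchy--Schwarz it is enough that $\int\mu^{-2}\jb\sigma^{-2b}d\sigma\lesssim\jb\xi^{-2s}$. We have $m_S\gtrsim\jb\xi^s$ unless $k<s$ and $|\tau|<\frac12|\xi|^2$. In that region $\jb\sigma\sim\rho^2\sim\jb\xi^2$ and
\[
m_S=\rho^s(\omega/\rho)^{2\gamma}\gtrsim\jb\xi^s\big(|\tau|/\jb\xi^2\big)^{2\gamma}.
\]
So the region contributes $\lesssim\jb\xi^{-2s}\int_0^1z^{-4\gamma}dz$, and the integral is finite since $4\gamma\le\frac23$.
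\end{proof}

\section{The trilinear estimate}\label{sec:tri}
We consider frequencies $\zeta_j=(\tau_j,\xi_j)$ with $\zeta_0=\zeta_1-\zeta_2$. The index $0$ belongs to the wave, and the indices $1,2$ belong to Schr\"odinger waves. We write
\[
\rho_j=\rho(\zeta_j),\qquad q=\frac{\min\{\rho_1,\rho_2\}}{\max\{\rho_1,\rho_2\}},\qquad\sigma_0=\tau_0\mp\jb{\xi_0},\qquad\sigma_j=\tau_j+|\xi_j|^2\quad(j=1,2).
\]
Either sign is allowed. Exchanging $\zeta_1$ and $\zeta_2$ only reflects $\zeta_0$ and changes this sign. All functions $f_j,w_j$ in this section are non-negative functions on $\R^{1+d}$.

\begin{theorem}\label{tri}
Let $d\le3$, $0<\kappa\le\frac12$ and $\eps=\kappa/100$. Then
\[
\iint\frac{\jb{\xi_0}^{1/2}}{q^{1/2}\rho_0^\kappa}\prod_{j=0}^2\frac{\rho_j^\eps f_j(\zeta_j)}{\jb{\sigma_j}^{1/2}}\,d\zeta_1d\zeta_2\lesssim\prod_{j=0}^2\|f_j\|_{L^2}.
\]
\end{theorem}

The proof rests on the following general inequality, cf.\ \cite{KS}.

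\begin{lemma}\label{CS}
Let $M(\zeta_0,\zeta_2)=\int w_1(\zeta)^2w_2(\zeta-\zeta_0)^2w_0(\zeta-\zeta_2)^2\,d\zeta$. Then
\[
\Big(\iint\prod_{j=0}^2(w_jf_j)(\zeta_j)\,d\zeta_1d\zeta_2\Big)^2\le\|f_1\|_{L^2}^2\iint f_0(\zeta_0)^2f_2(\zeta_2)^2M(\zeta_0,\zeta_2)\,d\zeta_0d\zeta_2.
\]
\end{lemma}

\begin{proof}
The left side is at most $\|f_1\|_{L^2}^2\int w_1^2\,\big((w_0f_0)*(w_2f_2)\big)^2$. Apply Cauchy--Schwarz in the convolution, pairing $f_0$ with $w_2$ and $f_2$ with $w_0$:
\[
\big((w_0f_0)*(w_2f_2)\big)^2\le(f_0^2*w_2^2)\,(f_2^2*w_0^2).
\]
Now multiply by $w_1^2$, integrate, and use Fubini's theorem.
\end{proof}

It matters that the distinguished function $f_1$ is a Schr\"odinger wave. The two paraboloids in $M$ are then translates of each other, so they meet above a hyperplane, and $M$ can be estimated directly.

\begin{lemma}\label{block}
Let $d\le3$ and $b>\frac12$. Let $f_j$ be supported in $\{\lambda_j\le\rho\le2\lambda_j\}$ with $\|f_j\|_{L^2}\le1$, where $\lambda_j\ge1$ and $\lambda_1\le\lambda_2$. Then
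\[
J:=\iint\jb{\xi_0}^{1/2}\prod_{j=0}^2\frac{f_j(\zeta_j)}{\jb{\sigma_j}^b}\,d\zeta_1d\zeta_2\lesssim\min\big\{(\lambda_1/\lambda_2)^{1/2},\ \lambda_0^3\lambda_2^{-1/2}\big\}.
\]
\end{lemma}

\begin{proof}
We may assume $\lambda_0\lesssim\lambda_2$, since otherwise $J=0$. Apply Lemma \ref{CS} to $\jb{\xi_0}^{1/2}f_0$, $f_1$, $f_2$ with $w_j=\jb{\sigma_j}^{-b}$, where $w_1$ is cut off to $|\xi_1|\le2\lambda_1$. This gives
\[
J^2\le\sup\big\{\jb{\xi_0}M(\zeta_0,\zeta_2):f_0(\zeta_0)\ne0\big\}.
\]
To compute $M$, use $\sigma=\tau+|\xi|^2$ as a variable in place of $\tau$, and write $\xi=(z,y)\in\R\times\R^{d-1}$ with the $z$-axis in the direction of $\xi_0$. With the integrable function $\phi=\jb\cdot^{-2b}$ we get
\begin{equation}\label{M}
M\le\int_\R\phi(\sigma)\int_{|z|\le2\lambda_1}\phi\big(c_1-2|\xi_0|z\big)\int_{|y|\le2\lambda_1}\phi\big(c_2-|y|^2\mp\jb{\xi-\xi_2}\big)\,dy\,dz\,d\sigma,
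\end{equation}
where $c_1=\sigma-\tau_0+|\xi_0|^2$ and $c_2=\sigma-\tau_2-z^2$. The three factors come from $w_1$, $w_2$ and $w_0$, in this order.

The $y$-integral is $O(1)$, uniformly in all parameters. For $d=1$ there is no integration and $\phi\le1$. For $d=2,3$, the ball $|y|\le1$ contributes $O(1)$. Outside it, the radial derivative of $|y|^2\pm\jb{\xi-\xi_2}$ is at least $2|y|-1\ge|y|^{d-2}$. So in polar coordinates each ray contributes at most $\|\phi\|_{L^1}$.

\smallskip\noindent\textbf{Step 1. The bound $J\lesssim1$.}
Integrating in $y$, $z$ and $\sigma$ in turn gives $M\lesssim|\xi_0|^{-1}$. This handles the part of $f_0$ with $|\xi_0|\ge1$. On $|\xi_0|\le1$ the function $\jb{\sigma_0}^{-b}f_0$ has $L^1$ norm $O(1)$ by Cauchy--Schwarz, and Young's inequality applies. Thus $J\lesssim1$. This proves the first bound if $\lambda_1\sim\lambda_2$, and both bounds if $\lambda_2\sim1$.

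From now on let $\lambda_2\gg1$. We split the support of $f_2$ into a \emph{far} part, where $|\sigma_2|>\frac12|\xi_2|^2$, and the remaining \emph{near} part. On the far part $\jb{\sigma_2}\sim\lambda_2^2$ by \eqref{rho}. On the near part $|\tau_2|\sim|\xi_2|^2\sim\lambda_2^2$.

\smallskip\noindent\textbf{Step 2. The first bound for $\lambda_1\ll\lambda_2$.}
For the far part we may take $w_2$ to be the constant $\lambda_2^{-1}$. The second factor in \eqref{M} then becomes $\lambda_2^{-2}$, and
\[
\jb{\xi_0}M\lesssim\lambda_2\cdot\lambda_1\lambda_2^{-2}=\lambda_1/\lambda_2.
\]
For the near part, only frequencies with $|\xi_0|\sim\lambda_2$ and $|\tau_0|\sim\lambda_2^2$ contribute to $J$, and these have $\jb{\sigma_0}\sim\lambda_2^2$. We restrict $f_0$ to them and take $w_0=\lambda_2^{-1}$. The third factor in \eqref{M} then becomes $\lambda_2^{-2}$, and
\[
\jb{\xi_0}M\lesssim\jb{\xi_0}\,|\xi_0|^{-1}\lambda_1^{d-1}\lambda_2^{-2}\lesssim(\lambda_1/\lambda_2)^2.
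\]

\smallskip\noindent\textbf{Step 3. The second bound.}
Apply Cauchy--Schwarz to $J$ with $f_0(\zeta_0)f_2(\zeta_2)$ as one of the two factors. Then
\[
J^2\lesssim\lambda_0\sup_{\zeta_1}\int\phi(\sigma_2)\,d\zeta_2,
\]
where $\zeta_2$ ranges over the points of $\operatorname{supp}f_2$ with $|\tau_2-\tau_1|\le4\lambda_0^2$ and $|\xi_2-\xi_1|\le2\lambda_0$. The far part contributes $O(\lambda_0^{d+2}\lambda_2^{-2})$ to the integral. On the near part, some coordinate $z$ of $\xi_2$ satisfies $|\partial\sigma_2/\partial z|=2|z|\gtrsim\lambda_2$. Integrating in that coordinate first gives $O(\lambda_0^{d+1}\lambda_2^{-1})$. Hence $J^2\lesssim\lambda_0^6\lambda_2^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Let $\|f_j\|_{L^2}=1$ and decompose into the regions $\lambda_j\le\rho_j<2\lambda_j$ with dyadic $\lambda_j\ge1$. By symmetry we may assume $\lambda_1\le\lambda_2$. As $\rho$ is subadditive, only terms with $\lambda_0\lesssim\lambda_2\lesssim\lambda_0\lambda_1$ occur. Take $b=\frac12+\eps$. By \eqref{rho} we have $\rho_j^\eps\jb{\sigma_j}^{-1/2}\lesssim\lambda_2^{3\eps}\jb{\sigma_j}^{-b}$. So Lemma \ref{block} bounds each term by a constant times
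\[
\lambda_2^{9\eps}\lambda_0^{-\kappa}\min\big\{1,\lambda_0^4\lambda_2^{-1/2}\big\}\le\lambda_2^{9\eps}\lambda_0^{-\kappa}\big(\lambda_0^4\lambda_2^{-1/2}\big)^{\kappa/4}=\lambda_2^{9\eps-\kappa/8}.
\]
The last exponent is negative, so the sum over all dyadic triples with $\lambda_0,\lambda_1\lesssim\lambda_2$ converges.
\end{proof}

\section{Multilinear estimates for the Schr\"odinger and wave non-linearities}\label{sec:nonlin}
Let $(s,k)$ be admissible, with $\kappa,\eps,\gamma$ as in \eqref{par}. We keep the notation of Section \ref{sec:tri} and put $\omega_j=\omega(\zeta_j)$, $m_0=m_W(\zeta_0)$, $m_1=m_S(\zeta_1)$, $m_2=m_S(\zeta_2)$.

\begin{lemma}\label{weights}
For every permutation $(j,j',j'')$ of $(0,1,2)$,
\[
m_j\lesssim q^{-1/2}\rho_0^{-\kappa}\,m_{j'}m_{j''}.
\]
\end{lemma}

\begin{proof}
Let $\rho_*=\min\{\rho_0,\rho_1,\rho_2\}$. Since $q\rho_0\le2\rho_*$ and $\gamma+\kappa\le\frac12$, it suffices to prove
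\[
m_j\lesssim q^{-\gamma}\rho_*^{-\kappa}\,m_{j'}m_{j''}.
\]

\noindent\textbf{Case I ($k\ge s$).}
Suppose $\rho_{j'}\le\rho_{j''}$. Then $\rho_j\le2\rho_{j''}$, and the triangle inequality gives $\omega_j\le\omega_{j''}+\rho_{j'}\le2\rho_{j'}\omega_{j''}$. Hence
\[
m_j\lesssim\rho_{j'}^{k-s}m_{j''}\le\rho_{j'}^{k-2s}m_{j'}m_{j''}\le\rho_*^{-\kappa}m_{j'}m_{j''}.
\]

\noindent\textbf{Case II ($k<s$).}
We have $\rho_j\le2\rho_{j'}\rho_{j''}/\rho_*$, so the factor $\rho^k$ in the weights supplies the gain $\rho_*^{-k}\le\rho_*^{-\kappa}$. By the symmetry between the indices $1$ and $2$, it remains to check that
\[
\omega_0^2\lesssim(\rho_1\omega_1^2)(\rho_2\omega_2^2),\qquad\rho_1\omega_1^2\lesssim q^{-1}\omega_0^2\,(\rho_2\omega_2^2).
\]
The function $\rho\omega=\rho+|\tau|$ is even and subadditive. The first inequality follows from $\omega_0^2\le\rho_0\omega_0\le\rho_1\omega_1+\rho_2\omega_2$. The second follows from
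\[
(\rho_1\omega_1)^2\le(\rho_0\omega_0+\rho_2\omega_2)^2\lesssim\max\{\rho_1,\rho_2\}^2\omega_0^2\omega_2^2=q^{-1}\rho_1\rho_2\,\omega_0^2\omega_2^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{nonlin}
Let $d\le3$ and let $(s,k)$ be admissible. The bilinear map $B$ and the linear map $L$ are bounded
\begin{itemize}
\item[(a)] with arguments in $X(\rho^{-\eps}m,\frac12)$ and values in $X(\rho^\eps m,-\frac12)$;
\item[(b)] with arguments in $Z^{\theta s,\theta k}$ and values in $N^{s,k}$, provided $1-\eps/\max\{s,k\}\le\theta\le1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The map $B$ consists of the terms $\jb\nabla^{-3/2}\Delta(u\overline{u'})$, $u\jb\nabla^{1/2}v'$ and $u\jb\nabla^{1/2}\overline{v'}$. Call their output frequencies $\zeta_0$, $\zeta_1$ and $\zeta_2$, respectively. In each case the Fourier transforms of the two inputs are evaluated at the other two frequencies, with $\zeta_0=\zeta_1-\zeta_2$, and the symbol is bounded by $\jb{\xi_0}^{1/2}$. By duality we must therefore show
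\[
\iint\jb{\xi_0}^{1/2}\frac{m_j}{m_{j'}m_{j''}}\prod_{\nu=0}^2\frac{\rho_\nu^\eps f_\nu(\zeta_\nu)}{\jb{\sigma_\nu}^{1/2}}\,d\zeta_1d\zeta_2\lesssim\prod_{\nu=0}^2\|f_\nu\|_{L^2}
\]
for $f_\nu\ge0$, where $j$ is the index of the output. This follows from Lemma \ref{weights} and Theorem \ref{tri}.

For rough arguments, the products in $B$ are understood through these absolutely convergent integrals. Equivalently, they are the limits of the ordinary products of the truncations to bounded spatial frequencies. In particular $B$ is local in time, and it agrees with the fixed-time product whenever \eqref{prod} applies.

The bound for $L$ holds because the weights are even and, by \eqref{rho},
\[
\jb\xi^{-1}\jb{\tau-\jb\xi}^{-1/2}\lesssim\rho^{-1}\le\rho^{-2\eps}.
\]

(b) By \eqref{msize} and the condition on $\theta$, we have $m^\theta\ge\rho^{-\eps}m$, $\theta s\ge s-\eps$ and $\theta k\ge k-\eps$. So (a) controls the first term in the norm of $N^{s,k}$. For the other terms $L$ is harmless, and for $B$ we need
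\begin{align*}
\|u\overline{u'}\|_{E^{k-3/2}}&\lesssim\|u\|_{E^{s-\eps}}\|u'\|_{E^{s-\eps}},\\
\|un\|_{E^{s-2}}&\lesssim\|u\|_{E^{s-\eps}}\|n\|_{E^{k-1/2-\eps}}\qquad\text{if }s-k>\tfrac12.
\end{align*}
Both are cases of \eqref{prod}, since $k$, $2s-k$ and $\frac32-|s-k|$ all exceed $2\eps$. In the second line, the assumption $s-k>\frac12$ ensures that $r_1+r_2>2k-2\eps>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
Let $(s,k)$ be admissible and $U_0\in H^s\times H^k$. For $0<T\le\frac12$ define
\[
\Gamma_{U_0}(U)=\chi e^{itA}U_0+\chi_T\I\big[B(U,U)+LU\big].
\]
A fixed point of $\Gamma_{U_0}$ solves \eqref{red} on $[-T,T]$ with data $U_0$.

\smallskip\noindent\textbf{Step 1. Existence at low regularity.}
Fix $0<a\le\min\{s,k,\frac12\}$. The pair $(a,a)$ is admissible, with $m=\rho^a$ and $\eps=a/100$. Theorem \ref{nonlin}(a) and \eqref{linY} with $\delta=a/200$ give
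\begin{equation}\label{small}
\|\chi_T\I B(U,U')\|_{Y^a}\lesssim T^\delta\|U\|_{Y^a}\|U'\|_{Y^a},\qquad\|\chi_T\I LU\|_{Y^a}\lesssim T^\delta\|U\|_{Y^a}.
\end{equation}
Suppose $\|U_0\|_{H^a\times H^a}\le R$, and fix $T$ with $T^\delta(1+R)$ sufficiently small. Then $\Gamma_{U_0}$ is a contraction, uniformly in $U_0$, on a ball of radius $CR$ in $Y^a$. Its fixed point $\Phi(U_0)\in Y^a$ is a Lipschitz function of $U_0\in H^a\times H^a$.

\smallskip\noindent\textbf{Step 2. Uniqueness.}
Let $U,U'$ be solutions in the class \eqref{class} with $U(t_0)=U'(t_0)$. Both extend to elements of $Y^a$ for some small $a>0$. Let $K=[t_0-T',t_0+T']\cap[-T,T]$. The maps $B$ and $L$ are local in time, and the norm of $Y^a$ is invariant under time translation. So we can apply \eqref{small}, with $T'$ in place of $T$, to any extension of $(U-U')|_K$, and obtain
\[
\|U-U'\|_{Y^a(K)}\lesssim(T')^\delta\big(1+\|U\|_{Y^a}+\|U'\|_{Y^a}\big)\|U-U'\|_{Y^a(K)}.
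\]
Hence $U=U'$ on $K$ for some $T'>0$ independent of $t_0$. Starting from $t_0=0$, finitely many such intervals cover $[-T,T]$.

\smallskip\noindent\textbf{Step 3. Regularity and Lipschitz dependence.}
Keep $a$ and $T$ from Step 1. Let $\theta=1-\eps(s,k)/\max\{s,k\}\in(0,1)$ and $Z_j=Z^{\theta^js,\theta^jk}$ for $j\ge0$. Since $\eps(\theta^js,\theta^jk)\ge\theta^j\eps(s,k)$, Theorem \ref{nonlin}(b) applies to every pair $(\theta^js,\theta^jk)$ with this same $\theta$. Together with Lemma \ref{energy}, it shows that
\[
(H^s\times H^k)\times Z_{j+1}\to Z_j,\qquad(U_0,U)\mapsto\Gamma_{U_0}(U),
\]
is a bounded polynomial map, and hence Lipschitz on bounded sets. Choose $p\in\mathbb N$ with $\theta^p\max\{s,k\}\le a/2$. Then $Y^a$ embeds continuously in $Z_p$, by \eqref{msize} and \eqref{emb}. The fixed point satisfies
\[
\Phi(U_0)=\underbrace{\Gamma_{U_0}\circ\dots\circ\Gamma_{U_0}}_{p\text{ times}}\big(\Phi(U_0)\big).
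\]
It follows that $\Phi(U_0)\in Z_0\subset C(\R;H^s\times H^k)$. Moreover, $\Phi$ is Lipschitz into $Z_0$ on every bounded set of data in $H^s\times H^k$ with $\|U_0\|_{H^a\times H^a}\le R$. Returning to $n=\jb\nabla^{1/2}\Re v$ and $\partial_tn=-\jb\nabla^{3/2}\Im v$, and recalling that $k=l+\frac12$, we obtain Theorem \ref{main}. \qed

\end{document}
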